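\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Isolated Points of Odd Degree or Odd Level]{Isolated Points on $X_1(N)$ of Odd Degree or Odd Level with Rational $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

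\begin{document}

\begin{abstract}
We determine the rational $j$-invariants of the isolated points on the modular curves $X_1(N)$ for which the degree or the level $N$ is odd. There are exactly five in odd degree, which settles the three cases left open by Bourdon, Gill, Rouse, and Watson. There are exactly sixteen in odd level, with no condition on the degree. Neither result assumes a positive answer to Serre's uniformity question.
\end{abstract}

\maketitle

\section{Introduction}

A closed point on a curve over a number field is called \textbf{isolated} when its divisor moves neither in a pencil nor along a positive rank abelian subvariety of the Jacobian (see \S2.1). Bourdon, Ejder, Liu, Odumodu, and Viray \cite{BELOV} introduced this notion and asked which rational numbers are $j$-invariants of isolated points on the curves $X_1(N)/\Q$. They showed that all 13 rational CM $j$-invariants occur, and that the set is finite if Serre's uniformity question has a positive answer. For points of odd degree the set is known up to three elements.

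\begin{thm}[Bourdon, Gill, Rouse, Watson \cite{BGRW}]\label{BGRWthm}
The non-CM rational $j$-invariants of isolated points of odd degree on the curves $X_1(N)$ are $-3^2\cdot5^6/2^3$ and $3^3\cdot13/2^2$. A CM rational $j$-invariant of such a point, if there is one, has discriminant $-43$, $-67$, or $-163$.
\end{thm}

Without the condition on the degree, the expected answer is the following.

\begin{conj}[Bourdon, Hashimoto, Keller, Klagsbrun, Lowry-Duda, Morrison, Najman, Shukla \cite{BHK}]\label{Conj}
The non-CM rational $j$-invariants of isolated points on the curves $X_1(N)$ are $-3^2\cdot5^6/2^3$, $3^3\cdot13/2^2$, $-7\cdot11^3$, and $-7\cdot137^3\cdot2083^3$.
\end{conj}

Ejder \cite{Ejder} and Bourdon and Ejder \cite{BE} proved this for prime power $N$. Terao \cite{Terao} deduced it from a conjecture of Zywina which includes Serre uniformity. For $N$ with two prime factors, Bourdon \cite{Bourdon} proved that only finitely many rational $j$-invariants occur. Our main result completes Theorem \ref{BGRWthm} and removes its condition on the degree for every odd $N$.

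\begin{thm}\label{MainThm}
Consider the isolated points $x\in X_1(N)$ with $j(x)\in\Q$, as $N$ ranges over $\Z^+$.
\begin{enumerate}
\item The $j$-invariants of those with $\deg(x)$ odd are exactly the following five.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c}
\text{non-CM} & \text{CM}\\ \hline
-3^2\cdot5^6/2^3 & -2^{18}\cdot3^3\cdot5^3\\
3^3\cdot13/2^2 & -2^{15}\cdot3^3\cdot5^3\cdot11^3\\
 & -2^{18}\cdot3^3\cdot5^3\cdot23^3\cdot29^3
\end{array}
\]
\item The $j$-invariants of those with $N$ odd are exactly the $13$ rational CM $j$-invariants and
\[
-3^2\cdot5^6/2^3,\qquad -7\cdot11^3,\qquad -7\cdot137^3\cdot2083^3.
\]
\end{enumerate}
\end{thm}

The two lists together make up all 17 predicted values. We do not prove Conjecture \ref{Conj} in full: it remains open for points whose degree and level are both even.

The main obstacle in (ii) is that an elliptic curve might have mod $\ell$ image equal to the normalizer of a non-split Cartan subgroup for many primes $\ell$. Ramification shows that entanglement of the torsion fields lowers the degree of a point by at most a bounded factor for each such prime, and this is used in \cite{Bourdon}. We bound the total loss.

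\begin{thm}\label{CartanThm}
Let $E/\Q$ be a non-CM elliptic curve and $N$ an odd integer. Suppose that for each prime $\ell\mid N$ the mod $\ell$ image of Galois is the normalizer of a non-split Cartan subgroup. Then every $x\in X_1(N)$ with $j(x)=j(E)$ has
\[
\deg(x)\geq\tfrac1{12}\deg\bigl(X_1(N)\to X_1(1)\bigr).
\]
\end{thm}

For $j(E)\notin\Z$ we use Mazur's formal immersion method \cite{Mazur78}. It was applied to non-split Cartan structures by Darmon and Merel \cite{DM}, Lemos \cite{Lemos1,Lemos2}, and Le Fourn and Lemos \cite{LFL}. Its use on entanglement curves was proposed in \cite[\S1.3]{Bourdon}. In \S3 we construct the necessary rank zero differential at all the relevant levels at once, by proving a nonvanishing result for $L$-values with prescribed local types. For $j(E)\in\Z$ we use a form of Runge's method, as in \cite{BP,LFL,FL}; this is \S4. The small primes are treated in \S5, and the three CM points in \S6. Several results that we cite depend on machine computation, but no new machine computation is needed.

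\section{Background and Notation}

\subsection{Isolated points}
Let $x$ be a closed point of degree $d$ on a curve $C/\Q$, viewed as a divisor. It is $\PP^1$-isolated if $\dim L(x)=1$. It is AV-isolated if there is no positive rank abelian subvariety $A\subset\Jac(C)$ over $\Q$ such that every class in $[x]+A$ is effective. It is isolated if both conditions hold. By Riemann--Roch, the degree of an isolated point is at most the genus.

Until \S6, $E/\Q$ is a non-CM elliptic curve and $j=j(E)$. Let $G\subset\GL_2(\widehat\Z)$ be generated by $-1$ and the image of Galois. This group is unchanged by twisting $E$. We write $G_\ell$ and $G(n)$ for its images in $\GL_2(\Z_\ell)$ and $\GL_2(\Z/n\Z)$, and $V(n)$ for the set of points of order $n$ on $E$. For $P\in V(N)$ put
\[
\delta(P)=\frac{\#GP}{\#V(N)}=\frac{\deg([E,P])}{\deg(X_1(N)\to X_1(1))}.
\]

\begin{lem}\label{Basic}
Suppose $x=[E,P]\in X_1(N)$ is isolated. Then $\delta(P)<1/12$. If $n\mid N$ and $GP$ is a union of fibers of $V(N)\to V(n)$, then the image of $x$ on $X_1(n)$ is isolated.
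\end{lem}

\begin{proof}
The curve $X_1(N)$ has positive genus, so $N\geq11$ and there are at least three cusps. Its genus is then less than $\frac1{12}\deg(X_1(N)\to X_1(1))$. The second claim is \cite[Thm. 4.3]{BELOV}.
\end{proof}

\begin{thm}[{\cite[Thm. 2 and Appendix]{BHK}, \cite[Thm. 1]{BE}}]\label{Known}
The four numbers in Conjecture \ref{Conj} are $j$-invariants of isolated points of level $21$, $28$, $37$, and $37$, respectively. Suppose $E$ gives an isolated point on $X_1(N)$.
\begin{enumerate}
\item If the conductor of $E$ is at most $500000$ or has no prime factor greater than $7$, then $j$ is one of these four numbers.
\item If $N$ is a prime power, then $E$ has a rational $37$-isogeny.
\end{enumerate}
\end{thm}

\subsection{Images of Galois}
Let $\gl_\ell=\{X\in M_2(\F_\ell):1+\ell X\in G(\ell^2)\}$. The next theorem collects the classification of mod $\ell$ images \cite{Serre,Mazur78,BPR,Zywina,BDMTV1,BDMTV2,FL} and the $\ell$-adic results \cite[Thm. 1.6]{RSZB}, \cite{BBHJM}, \cite[Prop. 1]{BE}, \cite{Elkies}.

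\begin{thm}\label{Images}
Suppose $j\neq3^3\cdot5\cdot7^5/2^7$. An odd prime $\ell$ with $G_\ell\neq\GL_2(\Z_\ell)$ has one of the following types.
\begin{itemize}
\item[(B)] $E$ has a rational $\ell$-isogeny, and $\ell\in\{3,5,7,11,13,17,37\}$.
\item[(Ns)] Either $\ell\leq7$, $G(\ell)$ is the normalizer of a split Cartan subgroup, and $\dim\gl_\ell\geq3$; or $\ell=5$ and $G(5)$ is a group of order $16$ contained in both a split and a non-split Cartan normalizer.
\item[(Nn)] $G(\ell)$ is the normalizer of a non-split Cartan subgroup $C_\ell$. If $\ell=3$, then $\dim\gl_3\geq2$.
\item[(S4)] Either $\ell=5$ and $G_5$ is the full preimage of $S_4\subset\PGL_2(\F_5)$; or $\ell=13$, the projective image is $S_4$, and $j$ is one of
\[
\frac{2^4\cdot5\cdot13^4\cdot17^3}{3^{13}},\quad-\frac{2^{12}\cdot5^3\cdot11\cdot13^4}{3^{13}},\quad\frac{2^{18}\cdot3^3\cdot13^4\cdot(127\cdot139\cdot157\cdot283)^3\cdot929}{5^{13}\cdot61^{13}}.
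\]
\item[(El)] $\ell=3$, $G_3$ has level $9$, the map $G(9)\to\GL_2(\F_3)$ is onto with kernel the scalars of order $3$, and for some $t\in\PP^1(\Q)$
\[
j=\frac{3^7(t^2-1)^3(t^6+3t^5+6t^4+t^3-3t^2+12t+16)^3(2t^3+3t^2-3t-5)}{(t^3-3t-1)^9}.
\]
\end{itemize}
\end{thm}

We call an odd prime $q$ \textbf{degenerate} if $G(q)$ preserves a set of one or two lines in $E[q]$. These are the primes of type (B) or (Ns).

Call a subspace $\mathfrak n\subset M_2(\F_\ell)$ \textbf{transitive} if $\mathfrak nv=\F_\ell^2$ for all $v\neq0$. Suppose a closed subgroup of $\GL_2(\Z_\ell)$ contains $1+\ell^i\mathfrak n$ modulo $\ell^{i+1}$, with $\mathfrak n$ transitive and $i\geq1$. Taking $\ell$th powers shows that it acts transitively on each fiber of $V(\ell^n)\to V(\ell^i)$.

The space $\mathfrak{sl}_2$ is transitive. So is any subspace of dimension at least $3$ normalized by an irreducible group, since a non-transitive hyperplane determines a line in $\F_\ell^2$. In type (Nn), $M_2(\F_\ell)$ is the sum of three non-isomorphic irreducible modules: the scalars, the trace zero part of $\F_\ell[C_\ell]\cong\F_{\ell^2}$, and the plane of $\F_{\ell^2}$-antilinear maps. Both $\F_{\ell^2}$ and the antilinear plane are transitive, and $\gl_\ell$ contains the scalars because the determinant is onto. In particular, $\gl_3$ is transitive in types (Ns) and (Nn).

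In type (El), $G(9)$ contains $\SL_2(\F_3)\times\Z/3\Z$ with index $2$. This subgroup of order $72$ acts simply transitively on $V(9)$. Indeed, its quaternion subgroup $Q_8$ acts freely. An element of order $3$ in the first factor satisfies $X^2+X+1=0$, so it has no eigenvector of order $9$, and the Sylow $3$-subgroups act freely too.

\subsection{Entanglement and inertia}
Fix an odd $N$. For a prime $\ell\mid N$, let $\Gamma_\ell\subset G_\ell$ be the image of the elements of $G$ that are trivial in $G_{\ell'}$ for every other prime $\ell'\mid N$. It is a normal subgroup, and $G_\ell/\Gamma_\ell$ is a quotient of a subdirect product of the $G_{\ell'}$. The Jordan--H\"older theorem gives the following.

\begin{lem}\label{Chief}
Let $A/B$ be a chief factor of $G_\ell$ which, with its $G$-action, is not a chief factor of any other $G_{\ell'}$ with $\ell'\mid N$. Then $\Gamma_\ell$ covers it, that is, $(\Gamma_\ell\cap A)B=A$.
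\end{lem}

Let $\ell\geq5$. After a quadratic twist, either $E$ is semistable at $\ell$ and we put $e_\ell=1$, or $E$ acquires good reduction over an extension of least ramification degree $e_\ell\in\{3,4\}$. We use this twist in the next two lemmas. The first is essentially known; compare \cite{Serre,Smith,FL}.

\begin{lem}\label{Inertia}
Suppose $\ell\geq5$ and $\ell\nmid\#G(\ell)$. Let $\sigma$ lift a generator of tame inertia at $\ell$, and put $e=e_\ell$.
\begin{enumerate}
\item Suppose $E$ is potentially supersingular at $\ell$. Then $e\mid\ell+1$, and $\sigma^e$ acts on $E[\ell]$ as an element of order $(\ell^2-1)/e$ in a non-split Cartan subgroup. Wild inertia is transitive on each fiber of $V(\ell^n)\to V(\ell)$. If $e=3$ then $v_\ell(j)\geq4$, and if $e=4$ then $v_\ell(j-1728)\geq3$.
\item Otherwise $e\mid\ell-1$. If moreover $\ell=7$, then $G$ has an element which is trivial in $G_{\ell'}$ for all odd $\ell'\neq7$ and acts on $E[7]$ with eigenvalues $1,-1$.
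\item Suppose $G(\ell)$ lies in a non-split Cartan normalizer. Then either (i) applies, or $\ell=7$ and $e=3$. Every prime $p$ with $v_p(j)<0$ is $\pm1$ modulo $\ell$, so $p\geq2\ell-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The reduction has $j$-invariant $0$ if $e=3$ and $1728$ if $e=4$, so $e\mid\ell+1$. Let $\nu$ be the valuation of the Hasse invariant of a good model, truncated at $v_\ell(\ell)=1$. The Hasse invariant has simple zeros, so $\nu$ is $1$, $\min(1,v_\ell(j)/3)$, or $\min(1,v_\ell(j-1728)/2)$ for $e=1,3,4$.

If $\nu<1$, then $\nu\in\{\frac13,\frac12,\frac23\}$. The formal group then has $\ell$-torsion points of valuation $\nu/(\ell^2-\ell)$, which forces $\ell\mid\#G(\ell)$. Hence $\nu=1$. This gives the bounds on $j$, because $3\nmid v_\ell(j)$ if $e=3$ and $2\nmid v_\ell(j-1728)$ if $e=4$. It also shows that all points of order $\ell^n$ have valuation $1/(\ell^{2n-2}(\ell^2-1))$. For $n=1$ this describes $\sigma^e$, as in \cite[\S1]{Serre}. For general $n$ it shows that the orbits of wild inertia, which fixes $E[\ell]$, have size divisible by $\ell^{2n-2}$.

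(ii) Inertia acts on the $\ell$-adic Tate module by $\sm{\chi\epsilon^{-1}}{*}{0}{\epsilon}$, where $\chi$ is cyclotomic and $\epsilon$ has order $e$. For $\ell=7$ we have $e\in\{1,3\}$, and a generator of a Sylow pro-$2$ subgroup of inertia has the required properties.

(iii) If an element of a non-split Cartan normalizer has eigenvalues in $\F_\ell$, their ratio is $\pm1$. In case (ii) this gives $\chi^2\equiv\epsilon^4\pmod\ell$, so $\ell=7$ and $e=3$. The same observation applied to Frobenius on the Tate curve at $p$ gives the last claim.
\end{proof}

For primes of type (Nn) put $d_5=3$ and $d_7=6$. For $\ell\geq11$ put $d_\ell=1,3,2$ according as $e_\ell=1,3,4$.

\begin{lem}\label{Fibers}
Let $\ell\geq5$ be a prime of type (Nn) dividing $N$. Each fiber of $V(\ell^n)\to V(\ell)/C_\ell^{d_\ell}$ lies in one $\Gamma_\ell$-orbit.
\end{lem}

\begin{proof}
The group $\Gamma_\ell$ contains wild inertia and $\sigma^e$. If $e=4$ it also contains $-\sigma^2$. Elements of $G(\ell)\setminus C_\ell$ have projective order $2$, and the normal closure of any one of them contains $C_\ell^{\ell-1}$.

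In the supersingular case we may take $n=1$ by Lemma \ref{Inertia}(i). If $(\ell,e)\neq(5,3)$, then $\sigma$ has projective order greater than $2$, so it acts through $C_\ell$. Thus $\sigma^e$ generates $C_\ell^e$. For $e=4$ the element $\sigma$ then generates $C_\ell$, and $-\sigma^2$ generates $C_\ell^2$. If $(\ell,e)=(5,3)$, then either $\sigma^3$ generates $C_5^3$, or $\Gamma_5$ contains elements which act freely on $V(5)$ with orders $8$ and $3$. In the latter case $\Gamma_5$ is transitive.

In the remaining case $\ell=7$, and the element of Lemma \ref{Inertia}(ii) lies outside $C_7$. So $\Gamma_7$ contains $C_7^6$ modulo $7$. Wild inertia contains an element $1+7X$ with $X$ of rank one modulo $7$. Since $X\notin\F_{49}$, its conjugates span a space containing the antilinear plane, which is transitive.
\end{proof}

\section{A Formal Immersion Criterion}

Throughout this section $M=mq$ is odd and squarefree, $q$ is prime, and $m>1$ is prime to $3$. Put $\GG=\PGL_2(\Z/M\Z)$, $\zeta=e^{2\pi i/M}$, and
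\[
u=\sm1101,\qquad S=\sm0{-1}10,\qquad t_a=\sm a001.
\]
Let $U=\langle u\rangle$ and $T=\{t_a\}$. We use the same letters in the factors of $\GG$.

\subsection{Nonvanishing with prescribed local types}
Let $Y/\Q$ be the modular curve of elliptic curves with a basis of the $M$-torsion up to scalars. The group $\GG$ acts on $Y$ over $\Q$, and $T$ permutes the geometric components transitively. We have
\[
H^0(Y_\C,\Omega^1)=\bigoplus_f\Omega_f,
\]
where $f$ runs over weight $2$ newforms of trivial character and $\Omega_f$ is the space of vectors of full level $M$ in the automorphic representation of $f$.

Let $\alpha=\prod_{\ell\mid m}\alpha_\ell$ be a character modulo $m$ with every $\alpha_\ell$ even and nontrivial. Let $I(\alpha)=\bigotimes I(\alpha_\ell)$ be the space of functions on primitive vectors in $(\Z/m\Z)^2$ with $F(aw)=\alpha(a)^2F(w)$, with the action
\[
(gF)(w)=\alpha(\det g)F(g^{-1}w).
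\]
Each $I(\alpha_\ell)$ is irreducible, or is the sum of a character and an irreducible representation. Let $\tau_m$ be the tensor product of the constituents of dimension greater than one. It contains $I^\flat=\bigotimes(1-u)I(\alpha_\ell)$. The functions in $I^\flat$ vanish at $(1,0)$, and $I^\flat$ is the regular representation of $T$. Two vectors will be important.
\begin{itemize}
\item The $T$-fixed vectors of $I(\alpha)$ are the multiples of $v_m(x,y)=\alpha(xy)$. We have $v_m\in I^\flat$ and $Sv_m=v_m$.
\item The $\alpha$-eigenspace of $T$ in $I^\flat$ is spanned by $k=\bigotimes k_\ell$, where $k_\ell(x,y)=\alpha_\ell(y)^2(\mathbf 1_{x=0}-1/\ell)$. Since $k(0,1)\neq0$, we have $Sk\notin I^\flat$.
\end{itemize}
Here and below $\alpha_\ell(0)=0$.

Let $W$ be the space of antisymmetric functions on $\PP^1(\F_q)^2$. The functions $\varphi(L_1)-\varphi(L_2)$ form a copy of the Steinberg representation $\mathrm{St}$ in $W$.

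\begin{prop}\label{Nonvanishing}
Let $\tau_q$ be an irreducible constituent of $W$, and suppose that $q\geq7$ or $\tau_q=\mathrm{St}$. Then $\tau=\tau_m\otimes\tau_q$ occurs in $\Omega_f$ for some $f$ with $L(f,1)\neq0$.
\end{prop}

\begin{proof}
Let $\gamma$ be the sum of the $T$-translates of the path from $0$ to $\infty$ on $Y$. The $T$-average of $\omega\in\Omega_f$ corresponds to a form on $\Gamma_0(M^2)$ in the old class of $f$, so $\int_\gamma\omega$ is a multiple of $L(f,1)$. Both $\gamma$ and the character of $\tau$ are real. It therefore suffices to show that the $\tau$-component of $\gamma$ is a nonzero closed cycle.

Put $R=Su$, an element of order $3$. Manin's presentation \cite{Manin} reads
\[
H_1(Y,\mathrm{cusps};\C)=\C[\GG]\big/\bigl((1+S)\C[\GG]+(1+R+R^2)\C[\GG]\bigr),
\]
with $\gamma=\sum_at_a$. The space $\tau^T$ is $S$-stable and lies in $I^\flat\otimes\tau_q$, so it is killed by averaging over $U$. Hence the $\tau$-component of $\gamma$ has no boundary. It vanishes if and only if $\tau^T\subset\tau^S+\tau^R$. Suppose this inclusion holds.

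By Frobenius reciprocity there is a nonzero $v_q\in\tau_q^T$ with $Sv_q=-v_q$. It is not fixed by $U$, since $U$ and $SUS$ generate a group containing $S$. Write $v=v_m\otimes v_q$ as $v'+v''$ with $Sv'=v'$ and $Rv''=v''$. Then
\[
2v=(1-S)v''=(1-u)v''.
\]
Define $\kappa=(1+u)(1-u)^{-1}v\in I^\flat\otimes\tau_q$. We obtain $v''=v+\kappa+w$ with $w\in\tau^U$. Thus $\kappa+w=-v'$ is fixed by $S$.

Choose an odd character $\eta_q$ modulo $q$ such that neither $\eta_q$ nor $\eta_q^{-1}$ occurs in $\tau_q^U$. This is possible for $\mathrm{St}$, since $T$ acts trivially on $\mathrm{St}^U$. It is possible for $q\geq7$, since $\tau_q^U$ involves at most one pair of inverse characters. Put $\eta=\alpha\eta_q$, and use subscripts for $T$-eigencomponents. Then $w_\eta=w_{\eta^{-1}}=0$. As $S$ inverts $T$, it follows that
\[
S\kappa_\eta=\kappa_{\eta^{-1}}\in I^\flat\otimes\tau_q.
\]
But $\kappa_\eta\in k\otimes\tau_q$ and $Sk\notin I^\flat$, so $\kappa_\eta=0$.

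On the other hand, let $v_1$ be the component of $v$ on which $u$ acts by $\zeta$. It is nonzero because $v$ is $T$-fixed and $v_q$ is not $U$-fixed. The corresponding component of $\sum_a\bar\eta(a)t_a\kappa$ is
\[
i\sum_{a\in(\Z/M\Z)^\times}\bar\eta(a)\cot\frac{\pi a}M\cdot v_1=\frac{2iM}\pi L(1,\bar\eta)\,v_1\neq0.
\]
This is a contradiction.
\end{proof}

\subsection{The criterion}
Let $p$ be a prime with $v_p(j)<0$, and fix a prime $\pp$ of $\overline\Q$ above $p$. The words integral and unit refer to $\pp$. Let $z$ be an $M$th root of the Tate parameter of $E$. Then $(\zeta,z)$ is a basis of $E[M]$. Let $H\subset\GG$ be the image of $G$ in this basis. Modulo each prime, we write $\infty$ for the line through $(1,0)$ and $b$ for the line through $(b,1)$. Put $\ee=\frac1M\sum_b\zeta^{-b}u^b$.

\begin{prop}\label{Criterion}
Suppose $p\nmid\#\GG$ and $M\mid v_p(j)$. Let $F\in I(\alpha)\otimes W$ be an $H$-invariant function with integral values. If $q\leq5$, suppose $F\in I(\alpha)\otimes\mathrm{St}$. Then $\ee F\equiv0\pmod\pp$.
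\end{prop}

\begin{proof}
Suppose not. Since $p\nmid\#\GG$, the lattice of integral functions is a direct sum of lattices in irreducible representations, each with irreducible reduction. So we may assume $F$ lies in a lattice in a representation $\tau$ as in Proposition \ref{Nonvanishing}. By Nakayama's lemma the translates of $\ee F$ span this lattice. Embed $\tau$ in $\Omega_f$ with $L(f,1)\neq0$, and let $\omega$ be the image of $F$.

Expand differentials at the standard cusp $c$ as $\sum a_nz^n\,dz/z$, with $z$ now the local parameter. Then $u$ multiplies $a_n$ by $\zeta^n$. On $\Omega_f$ the Hecke relations give $a_n=a_n(f)\cdot(a_1\circ t_n)$ for $n$ prime to $M$. Hence every coefficient of every $t_a\ee\omega$ is an integral multiple of $a_1(\ee\omega)$. Since the $T$-translates of $c$ meet all components of $Y$, this coefficient is nonzero, and we scale it to be $1$. By the $q$-expansion principle, all translates of $\ee\omega$ have integral expansions. Thus $\omega$ has an integral expansion, and $a_1(\omega)=a_1(\ee\omega)=1$.

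The differential $\omega$ descends to $X_H=Y/H$. There it comes from a quotient $A$ of $\Jac(X_H)$ isogenous over $\Q$ to a power of the modular abelian variety of $f$; see \cite[Appendix A]{RSZB}. The group $A(\Q)$ is finite by Kolyvagin and Logachev \cite{KL}. The point of $Y$ given by $E$ and our basis maps to a rational point of $X_H$. By the Manin--Drinfeld theorem, its difference with $c$ is torsion in $A$. So the $p$-adic integral of $\omega$ between these two points vanishes:
\[
z+\sum_{n\geq2}\frac{a_n(\omega)}nz^n=0.
\]
Since $v_p(z)\geq1$ and $p$ is odd, the first term has smaller valuation than all the others. This is a contradiction.
\end{proof}

\subsection{Applications}
If $G(\ell)$ lies in a Cartan normalizer, there is a nondegenerate quadratic form $Q_\ell$ with $Q_\ell\circ g=\pm\det(g)Q_\ell$ for all $g\in G(\ell)$. For even $\alpha_\ell$, the function $\alpha_\ell\circ Q_\ell\in I(\alpha_\ell)$ is therefore $G$-invariant.

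\begin{lem}\label{Sums}
Suppose $p\nmid\ell(\ell^2-1)$. Let $\xi$ be a primitive $\ell$th root of unity, and let $\chi$ be a function on $\F_\ell$ whose values are sixth roots of unity. Assume one of the following:
\begin{enumerate}
\item $\ell\geq11$ and $Q_\ell$ is non-split;
\item $\ell=7$, $Q_7$ is non-split, and $\chi(b)$ is the Legendre symbol of $Q_7(b,1)$;
\item $\chi=1$, and either $\ell=7$, or $\ell=5$ and $Q_5$ is non-split.
\end{enumerate}
Then $\sum_b\alpha_\ell(Q_\ell(b,1))\chi(b)\xi^b$ is a unit for some even $\alpha_\ell\neq1$.
\end{lem}

\begin{proof}
If $Q_\ell(b,1)$ is linear, the sum is a Gauss sum. Otherwise we may assume $Q_\ell(b,1)=b^2-D$, after scaling $Q_\ell$ and making an affine change of $b$. By Fourier inversion on $\F_\ell^\times/\{\pm1\}$, it suffices to show that
\[
s(a)=\sum_{b^2-D=\pm a}\chi(b)\xi^b
\]
is not constant modulo $\pp$.

In case (i), the conic $x^2+y^2=2$ has at least $12$ points, so it has one with $xy\neq0$ and $x^2\neq1$. For $a=D(x^2-1)$ both $D+a$ and $D-a$ are nonsquares, so $s(a)=0$. The conic $x^2+Dy^2=2D$ has a point with $y\neq0$. For $a=x^2-D$ only $b=\pm x$ contribute. Then $s(a)$ is a root of unity, or a sum of two whose ratio has order divisible by $\ell$, so it is a unit.

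For $\ell=7$ non-split, take $D=-1$. Up to a common sign, $s(1)=1$ and $s(3)=\pm(\xi^3+\xi^{-3})$. These differ modulo $\pp$ because $\xi^3$ is not a sixth root of unity. For $\ell=7$ split, take $D=1$, so $s(2)=0$ and $s(3)=\xi^2+\xi^{-2}$. For $\ell=5$, take $D=2$, so $s(1)=\xi+\xi^{-1}=-s(2)$.
\end{proof}

For $\ell$ of type (Nn), the cyclic group $C_\ell/\F_\ell^\times$ acts simply transitively on the lines of $E[\ell]$. After choosing a base line, we view its characters as functions on lines. The quadratic one is, up to sign, the Legendre symbol of $Q_\ell$. For non-split $\ell\geq11$, part (iii) below is a variant of the integrality results of Lemos \cite{Lemos1,Lemos2}.

\begin{prop}\label{Forbidden}
Suppose $v_p(j)<0$. Then none of the following can occur.
\begin{enumerate}
\item The product $\varphi$ of the quadratic characters $\chi_\ell$, over two or more primes $\ell\equiv3\pmod4$ of type (Nn), is $G$-invariant.
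\item The function $\varphi=\chi+\bar\chi$ is $G$-invariant, where $\chi$ is a product of cubic characters $\chi_\ell$ over two or more primes $\ell\geq11$ of type (Nn).
\item A prime $q\leq13$ is degenerate, $p\geq11$, $p\neq q$, and there is a prime $\ell\geq5$, $\ell\neq q$, such that $G(\ell)$ lies in a non-split Cartan normalizer or $\ell=7$ has type (Ns).
\end{enumerate}
\end{prop}

\begin{proof}
In (i) and (ii), let $q$ be the least of the primes and $m$ the product of the others. In (iii), let $m=\ell$, and let $\varphi$ be the indicator function of the stable set of one or two lines modulo $q$. If this set is $\{\infty\}$, we first divide $E$ by that line and use the kernel of the dual isogeny, which is not $\infty$.

In all cases $p\nmid\#\GG$, using Lemma \ref{Inertia}(iii) at the non-split primes. For each prime dividing $M$, the image of $G$ contains no nontrivial power of $u$. The action of inertia on the Tate curve then gives $M\mid v_p(j)$.

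Write $\zeta=\prod\zeta_\ell$, and choose each $\alpha_\ell$ by Lemma \ref{Sums} with $\xi=\zeta_\ell$, taking $\chi_\ell=1$ in (iii). For a symmetric $G$-invariant function $g\colon\PP^1(\F_q)^2\to\{0,1\}$, the function
\[
F(w,L_1,L_2)=\prod_{\ell\mid m}\alpha_\ell(Q_\ell(w))\cdot\bigl(\varphi(w,L_1)-\varphi(w,L_2)\bigr)\,g(L_1,L_2)
\]
is integral and $H$-invariant. We will contradict Proposition \ref{Criterion} by choosing $g$ so that
\[
\Sigma=M\cdot(\ee F)((0,1),\infty,0)=\sum_{b\bmod M}\zeta^bF((b,1),\infty,b)
\]
is a unit. Let $A$ be the product of the unit sums of Lemma \ref{Sums}.

In (iii), and in (i) with $q=3$, take $g=1$, so $F\in I(\alpha)\otimes\mathrm{St}$. In (iii), $-\Sigma/A$ is a sum of one or two $q$th roots of unity. In (i) with $q=3$ it is $2$ times a root of unity. Both are units.

In the other cases $q\geq7$. Normalize $\chi_q(\infty)=1$, moving the constant to another factor. Take $\beta\in C_q/\F_q^\times$ with $\chi_q(\beta)\neq1$; then $\beta^2\neq1$. Let $g$ be the indicator function of $L_2=\beta^{\pm1}L_1$. The reflection in $G(q)$ fixing $\infty$ acts by $b\mapsto2b_0-b$ for some $b_0$, and it inverts $C_q/\F_q^\times$. So $\beta^{\pm1}\infty=b_0\pm s$ with $s\neq0$. In (i) we get the unit
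\[
\Sigma=2A\zeta_q^{b_0}(\zeta_q^s+\zeta_q^{-s}).
\]
In (ii), let $\rho=\chi_q(\beta)$, and let $A'$ be defined like $A$ with each $\chi_\ell$ conjugated. Then
\[
\Sigma=(1-\rho)\zeta_q^{b_0}\bigl((A-\bar\rho A')\zeta_q^s+(A'-\bar\rho A)\zeta_q^{-s}\bigr).
\]
As $A$ is a unit, the two coefficients are not both zero modulo $\pp$. So for fixed $\rho$, at most one $s$ gives a non-unit. There are $(q+1)/3\geq4$ choices of $\beta$ with this $\rho$, and they give distinct $s$.
\end{proof}

\section{Degrees in the Non-split Cartan Case}

In this section we prove the following slightly stronger form of Theorem \ref{CartanThm}.

\begin{thm}\label{CartanThm2}
If $N$ is odd and every prime dividing $N$ has type (Nn) or (El), then $\delta(P)\geq1/12$ for all $P\in V(N)$.
\end{thm}

\subsection{Reduction to an affine action}
For $\ell\geq5$ dividing $N$, let $Z_\ell=V(\ell)/C_\ell^{d_\ell}$. Let $G'$ be the kernel of the action of $G$ on the product of these sets. Then $G/G'$ has exponent dividing $6$, and its chief factors have prime order. If $3\mid N$, we define a quotient $Z_3$ of $V(3^n)$ each of whose fibers lies in one $G'$-orbit. We may assume $n\geq2$, since raising the level cannot increase $\delta$.
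\begin{itemize}
\item In type (Nn), $G'$ contains $C_3^2$ modulo $3$. If $\gl_3$ contains the antilinear plane, then $G'$ covers that chief factor, and we take $Z_3=V(3)/C_3^2$.
\item In type (Nn) with $\gl_3=\F_9$, the Schur--Zassenhaus theorem shows that $G(9)$ is the normalizer of a non-split Cartan subgroup $C$ modulo $9$. Since $G'$ contains all sixth powers, we may take $Z_3=V(9)/C^6$. This is a torsor under $\Z/2\Z\times(\Z/3\Z)^2$.
\item In type (El), $G'$ covers the chief factor of order $4$ and the factors $\mathfrak{sl}_2$ above level $9$. We take $Z_3=V(9)/Q_8$, a torsor under $(\Z/3\Z)^2$.
\end{itemize}
By Lemma \ref{Fibers}, the $G$-orbits on $V(N)$ are the preimages of the $G$-orbits on $\prod Z_\ell$.

This last set is a product of coordinates $\F_2$ and $\F_3$, and $G$ acts on each coordinate transitively by affine maps. The linear part on a coordinate $\F_3$ is an odd quadratic character of Galois, with at most two exceptions, one at $3$ and one at $7$. On these $G$ translates by cubic characters of conductors $9$ and $7$. The translations of order dividing $3$ in the image of $G$ form its Sylow $3$-subgroup, which is the sum of its isotypic parts. It therefore contains all translations of the exceptional coordinates, and we may discard them. What remains is
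\[
Z=\F_2^{\mathcal A}\times\F_3^{\mathcal B},
\]
where $\mathcal A$ and $\mathcal B$ are sets of primes. A prime in $\mathcal A$ is $3$, $7$, or has $e_\ell=4$, so it is $3$ modulo $4$. A prime in $\mathcal B$ is $3$, $5$, or is at least $11$ with $e_\ell=3$. The map $V(N)\to Z$ is invariant under scalars.

Let $\Lambda_2\subset\F_2^{\mathcal A}$ be the image of $G$, and let $\Lambda_3\subset\F_3^{\mathcal B}$ be the Sylow $3$-subgroup above. Let $a$ and $b$ be their codimensions, and put $\delta_0=2^{-a}3^{-b}$. Every orbit has density at least $\delta_0$. The group $G$ acts on $\F_3^{\mathcal B}/\Lambda_3$ through a $2$-group, so it has a fixed point. Complex conjugation has linear part $-1$, so it has no other fixed point there. Hence a point of $Z$ fixed by complex conjugation has an orbit of density exactly $\delta_0$. We must show $\delta_0\geq1/12$.

\subsection{Non-integral $j$-invariant}
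Suppose $j\notin\Z$. A nonzero linear form vanishing on $\Lambda_2$ involves at least two coordinates, and so it contradicts Proposition \ref{Forbidden}(i). Thus $a=0$.

If $b\geq3$, some nonzero linear form vanishing on $\Lambda_3$ involves only primes $\ell\geq11$. Passing to an isotypic part, we may assume its coordinates all have the same linear character. The form then defines a quotient $\F_3$ of $Z$ on which $G$ acts with a fixed point. It involves at least two coordinates, which contradicts Proposition \ref{Forbidden}(ii). So $\delta_0\geq1/9$.

\subsection{Integral $j$-invariant}
Suppose $j\in\Z$ and $\delta_0<1/12$. Then $\delta_0\leq1/16$. Let $M_2$ and $M_3$ be the products of the primes $\ell\geq11$ in $\mathcal A$ and $\mathcal B$. If $M_2M_3=1$, then $a,b\leq1$, which is impossible. Bajolet, Bilu, and Matschke \cite{BBM} show that the integral points of $X_{ns}^+(\ell)$ are CM for $11\leq\ell\leq97$. So every prime factor of $M_2M_3$ is at least $101$. With $J=|j|+1728$, Lemma \ref{Inertia}(i) gives
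\begin{equation}\label{Lower}
M_3^4\leq J,\qquad M_2^3\leq J.
\end{equation}
The map to $Z$ factors through $V(M)$ for some $M\mid315M_2M_3$, and $M\geq101$.

Write $E(\C)=\C/\Lambda$ with $\Lambda=\Z+\Z\tau$, where $\tau$ lies in the standard fundamental domain, and let $y=\operatorname{Im}\tau$. By \cite[Lemma 1]{BMZ}, $|j|$ and $e^{2\pi y}$ differ by at most $2079$. Since $J\geq101^3$, we have $y>2$ and $\operatorname{Re}\tau\in\frac12\Z$. So complex conjugation fixes the point $1/M$ up to sign. Its orbit $O\subset V(M)$ therefore has density $\delta_0$.

Let $\varphi=\mathbf 1_O-\delta_0\mathbf 1_{V(M)}$. Use the Weil pairing to write $\varphi(w)=\sum_{P\in E[M]}\widehat\varphi(P)e_M(w,P)$. Then $|\widehat\varphi|\leq2\delta_0$. Since $\varphi$ is invariant under $G$ and under scalars, $\widehat\varphi$ is rational and $G$-invariant. Since $\varphi$ has sum zero and $G$ is transitive on $V(\ell^n)$ for each $\ell^n\mid M$, the function $\widehat\varphi$ vanishes at $0$ and at points of prime power order.

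For the remaining $P$, the values $g_P(\tau)^{12M}$ of the Siegel functions are algebraic units, permuted by Galois as the points $P$ are \cite[Ch. 2]{KuL}. Hence $\sum\widehat\varphi(P)\log|g_P(\tau)|=0$. By Kronecker's second limit formula, the continuation of $\sum_{\lambda\neq0}\varphi(\lambda/M)|\lambda|^{-2s}$ vanishes at $s=1$. Equivalently,
\[
\int_0^\infty\theta(t)\,dt=0,\qquad\text{where}\quad\theta(t)=\sum_{\lambda\in\Lambda}\varphi(\lambda/M)e^{-\pi t|\lambda|^2/y}.
\]

We split the integral at $t_0=1/(M^2y)$. Poisson summation gives
\[
\left|\int_0^{t_0}\theta(t)\,dt\right|\leq2\delta_0\sum_{\lambda\neq0}\int_1^\infty e^{-\pi s|\lambda|^2}\frac{ds}s\leq0.06\,\delta_0.
\]
For $t\geq t_0$, the terms with $\lambda\in\Z$ are nonnegative, because $O$ contains every generator of $\langle1/M\rangle$. Those with $\lambda=\pm1,\pm2$ contribute at least $(1-\delta_0)(\frac{5y}{2\pi}-4t_0)$. For the terms $\lambda=k\tau+n$ with $k\neq0$, we use $\varphi\geq-\delta_0$ and the bounds
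\[
\sum_ne^{-\pi t(n+x)^2/y}\leq1+\sqrt{y/t},\qquad\sum_{k\neq0}e^{-\pi k^2s}\leq1/\sqrt s.
\]
With $s=ty$, these terms contribute at least
\[
-\delta_0\int_{M^{-2}}^\infty\sum_{k\neq0}e^{-\pi k^2s}\Bigl(\frac1y+\frac1{\sqrt s}\Bigr)ds\geq-\delta_0\Bigl(\frac\pi{3y}+2\log M+0.03\Bigr).
\]
As $\delta_0\leq1/16$, we conclude that $\frac{75}{2\pi}y\leq2\log M+1$. It follows that
\[
J\leq2M^{1.06}\leq890\,(M_2M_3)^{1.06}.
\]
By \eqref{Lower}, $M_2M_3\leq J^{7/12}$, so $J<6\cdot10^7<101^4$ and $M_3=1$. Then $M_2\leq J^{1/3}$ gives $J<4\cdot10^4<101^3$, a contradiction. This proves Theorem \ref{CartanThm2}. \qed

\section{Non-CM Isolated Points of Odd Level}

\subsection{Exceptional $j$-invariants}
For $r\in\{3,5,7,13\}$, the classical parametrization of $X_0(r)$ is $j=F_r(h)/h$, where
\begin{align*}
F_3&=(h+27)(h+3)^3, & F_7&=(h^2+13h+49)(h^2+5h+1)^3,\\
F_5&=(h^2+10h+5)^3, & F_{13}&=(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3.
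\end{align*}
The isogenous curve has parameter $F_r(0)/h$.

Let $\mathcal E$ consist of $3^3\cdot5\cdot7^5/2^7$, the non-CM $j$-invariants with a rational cyclic isogeny of degree $11$, $15$, $17$, $21$, or $37$, and the non-CM integers $j$ having a degenerate prime. Note that $3^3\cdot13/2^2\notin\mathcal E$.

\begin{lem}\label{Exceptional}
Each $j\in\mathcal E$ is the $j$-invariant of a curve to which Theorem \ref{Known}(i) applies.
\end{lem}

\begin{proof}
The first value occurs in conductor $2450$, and the five isogeny degrees in conductors $121$, $50$, $14450$, $162$, and $1225$. The non-CM integers with image in a split Cartan normalizer are $-1728$ and $-5000$, by the proof of \cite[Thm. 1.4]{Lemos2}. Both have twists with good reduction outside $30$.

If $j=F_r(h)/h$ is an integer, then $h$ is an integer dividing $F_r(0)$. Up to isogeny, the resulting curves have twists with good reduction outside $210$, except for
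\[
j=-208,\quad64,\quad4096,\quad102400,\quad999,\quad2101248.
\]
These have twists of conductor dividing $2^8\cdot13^2$, $2^8\cdot13^2$, $37^2$, $65^2$, $37^2$, and $95^2$, respectively.
\end{proof}

\subsection{Incompatible images}
We use three further known results.
\begin{itemize}
\item If $j\notin\mathcal E$, then at most one odd prime has type (B) \cite{Mazur78,Kenku82}.
\item The curve $E$ has no cyclic isogeny of degree $35$, $65$, or $91$ over a quadratic field \cite[Thm. 1]{Vukorepa}. So primes $r,\ell\geq5$ cannot have types (B) and (Ns) when $j\notin\mathcal E$.
\item If $E$ has a rational $7$- or $13$-isogeny, then $3$ has neither type (Nn) nor type (Ns). If $E$ has a rational $3$-isogeny, then $5$ does not have type (Ns). This follows from the determination by Daniels and Gonz\'alez-Jim\'enez \cite{DGJ} of the rational points on the fiber products $[\texttt{3Nn},\texttt{7B}]$, $[\texttt{3Nn},\texttt{13B}]$, and $[\texttt{3B},\texttt{5S4}]$, which have genus $2$, $2$, and $1$.
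\end{itemize}

\begin{prop}\label{Pairs}
Suppose $j\notin\mathcal E$.
\begin{enumerate}
\item If $q$ is degenerate, then $G(\ell)$ lies in a non-split Cartan normalizer for no prime $\ell\geq5$ other than $q$.
\item If $7$ has type (Ns), then no other prime is degenerate.
\item If $3$ has type (El), then no prime has type (B).
\item If $13$ has type (S4), then $G_\ell=\GL_2(\Z_\ell)$ for all other odd $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose there is such an $\ell$. We have $j\notin\Z$, and each prime $p$ in its denominator is $\pm1$ modulo $\ell$, so $p\geq11$. Proposition \ref{Forbidden}(iii) leaves only $p=q=13$ and $\ell=7$. Then $j=F_{13}(h)/h$ with $h=\pm13^k\equiv\pm1\pmod7$, which gives $j\equiv2\pmod7$. But Lemma \ref{Inertia}(iii) requires $j\equiv0$ or $1728\pmod7$.

(ii) Another degenerate prime $q$ would be $3$ or $5$ of type (Ns), or $3$ of type (B). By \cite{Zywina},
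\[
j=\frac{t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3}{(t^3-4t^2+3t+1)^7}
\]
for some $t=a/b$ in lowest terms with $b>0$. The form $a^3-4a^2b+3ab^2+b^3$ is a norm from $\Q(\zeta_7)^+$. It is not divisible by $49$, and its other prime factors $p$ are $\pm1$ modulo $7$. The numerator and denominator above are coprime modulo such a $p$, so $v_p(j)<0$. Proposition \ref{Forbidden}(iii) thus forces the form to equal $\pm1$ or $\pm7$.

After $t\mapsto1-t$, these are the Thue equations $x^3+x^2y-2xy^2-y^3=1$ and $7$, which have nine and three solutions \cite{Ljunggren,Kenku85}. The values $t=\infty,-1,0,1,2,3$ give a cusp and CM points. The other six are as follows.
\[
\begin{array}{c|cccccc}
t&3/2&5/2&4/3&-1/4&14/5&13/9\\ \hline
|j|^{1/3}/b^7\text{ (rounded)}&89.9&0.20&1.06&95.0&92.8&93.8
\end{array}
\]
In each case $j$ has denominator $b^7$, so $v_p(j)\in\{-7,-14\}$ for the prime $p\mid b$. The Tate curve gives an element of order $q$ in $G(q)$, which rules out type (Ns). If $j=F_3(h)/h$, these valuations force $h=\pm3^ib^7$ with $i\geq0$. Then $|j|^{1/3}$ is within $15$ of $3^ib^7$, contrary to the table.

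(iii) Use the formula in Theorem \ref{Images}. If $t\equiv1\pmod3$, both cubics have $3$-adic valuation $1$ and the sextic has valuation at least $2$. Then $v_3(j)\in8+3\Z_{\geq0}$. For all other $t$ we get $v_3(j)\in7+3\Z_{\geq0}$. So $3\nmid v_3(j)$ and $v_3(j-1728)=3$, and the valuation of the discriminant is prime to $6$. Inertia at $3$ therefore acts on $E[r]$, for any prime $r\geq5$, through a nonabelian group of order $12$. Such a group does not lie in a Borel subgroup.

(iv) Each of the three values has $v_p(j)=-13$ at the primes of its denominator. So for odd $\ell\neq13$, the group $G(\ell)$ has order divisible by $\ell$, which leaves only types (B) and (El). Type (El) requires $v_3(j)\geq7$, which fails. If $j=F_r(h)/h$ with $r\leq7$, then $h$ is an integer divisible by the denominator of $j$. Then $|j|>10^{18}$, whereas the three values have $|j|<10^9$.
\end{proof}

\subsection{Level 75}

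\begin{lem}\label{Level75}
If $E$ has a rational cyclic $25$-isogeny, then no point $x\in X_1(75)$ above $j$ is isolated.
\end{lem}

\begin{proof}
The map $X_0(25)\to X_0(5)$ is $h=t\,\Phi(t,1)$, where $\Phi(a,b)=a^4+5a^3b+15a^2b^2+25ab^3+25b^4$. Write $t=a/b\neq0$ in lowest terms. Then $\Phi(a,b)\geq9b^4$, and this integer is prime to $30$ if $5\nmid a$. Also $\Phi(5c,b)=25\Phi(b,c)$. So in all cases $\Phi(a,b)$ has a prime factor $p\geq7$, and $v_p(j)<0$.

Modulo a prime above $p$, the divisor $x$ has the same reduction as an effective cuspidal divisor $D$. The group $J_1(75)(\Q)$ is finite \cite[Thm. 3.1]{DEHMZ}, so $[x-D]$ is torsion by the Manin--Drinfeld theorem. This class is defined over $\Q(\zeta_{75})$, where reduction at $p$ is injective on torsion. Hence $x\sim D$ and $\dim L(x)\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{MainThm}(ii)}
The three non-CM values occur by Theorem \ref{Known}. Each CM value occurs at all large prime levels split in its CM field \cite[Thm. 7.1]{BELOV}. By Lemma \ref{Exceptional}, it remains to show that no non-CM $j\notin\mathcal E$ occurs.

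Suppose $[E,P]\in X_1(N)$ is isolated, where $j\notin\mathcal E$ and $N$ is odd and minimal. By Theorem \ref{Known}(ii), $N$ is not a prime power. Also $N\neq15$, since $X_1(15)$ has genus $1$ and its rational points are cusps. By Lemma \ref{Basic}, no $\Gamma_\ell$ is transitive on all the sets $V(\ell^n)$. Likewise, if $\Gamma_\ell$ is transitive on the fibers over $V(\ell^i)$, then $v_\ell(N)\leq i$.

We first apply Lemma \ref{Chief} to remove the surjective primes. Suppose $\ell\mid N$ and $G_\ell=\GL_2(\Z_\ell)$. If $\ell\geq5$, then $\Gamma_\ell$ covers $\operatorname{PSL}_2(\F_\ell)$. It then contains $\SL_2(\Z_\ell)$ by Serre's lifting lemma, which is a contradiction. If $\ell=3$, then $\Gamma_3$ covers $\mathfrak{sl}_2(\F_3)$. It also covers the chief factor of order $4$: Galois acts on it through an $S_3$-extension containing $\sqrt{-3}$, while in type (S4) the extension contains $\sqrt5$ or $\sqrt{13}$. So $\Gamma_3$ contains $Q_8$ modulo $3$ and is transitive, again a contradiction. Thus every prime dividing $N$ has a type, and $13$ does not have type (S4) by Proposition \ref{Pairs}(iv).

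Suppose $5\mid N$ has type (S4). The same reasoning shows that $\Gamma_5$ covers $\mathfrak{sl}_2(\F_5)$ and contains $Q_8$ modulo $5$. So its orbits have density at least $1/3$. Galois acts on the chief factor of order $3$ in $G_5$ by the character of $\Q(\sqrt5)$. In types (B), (Nn), and (El), it acts on chief factors of order $3$ by trivial or odd characters. Hence, unless another prime dividing $N$ has type (Ns), $\Gamma_5$ contains $\SL_2(\F_3)\subset\SL_2(\F_5)$ modulo $5$ and is transitive. We now consider four cases.

\smallskip
\emph{Case 1: some odd prime $r$ has type (B).} By \S5.2, another prime dividing $N$ is either $5$ of type (S4), or $3$ of type (Nn) or (Ns) with $r=5$. The first option has just been excluded. So $r=5$ and $N=3^a5^b$. Neither of $3$ and $5$ divides the order of the image at the other prime. Thus $\Gamma_\ell$ contains all pro-$\ell$ subgroups of $G_\ell$ for $\ell=3,5$. Since $\gl_3$ is transitive, $a=1$.

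By Greenberg \cite{Greenberg}, in the form given in \cite[\S2.2]{BGRW}, $G_5$ contains $1+25M_2(\Z_5)$. It contains $1+5M_2(\Z_5)$ unless $E$ has a rational cyclic $25$-isogeny. So $N=15$ or Lemma \ref{Level75} applies, and both are impossible.

\smallskip
\emph{Case 2: $7\mid N$ has type (Ns).} By Proposition \ref{Pairs}, $N=7^cN'$, where $N'$ involves only $3$ of type (Nn) or (El) and $5$ of type (S4). The discussion of type (S4), applied to $N'$, shows that $G$ is transitive on $V(N')$.

The group $G(7)$ has no element of order $12$ in a non-split Cartan subgroup whose fourth root lies in $G(7)$, since it has no element of order $16$. By Lemma \ref{Inertia}(i), $E$ is therefore not potentially supersingular at $7$. The normal closure of the element in Lemma \ref{Inertia}(ii) shows that $\Gamma_7$ contains $-1$ modulo $7$.

For $\ell\mid N'$, the group $G_\ell\cap\SL_2(\Z_\ell)$ has no chief factor of order $3$ with trivial $G$-action. So every cubic character of the image of $G$ at these primes factors through the determinant and is unramified at $7$. Hence $\Gamma_7$ contains an element whose determinant has order $3$ modulo $7$. Being normal, it contains the scalars of order $3$, and so all scalars, modulo $7$. It also contains the pro-$7$ part of $G_7$, and $\gl_7$ is transitive. Therefore $\delta(P)\geq6/48$, contradicting Lemma \ref{Basic}.

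\smallskip
\emph{Case 3: the previous cases fail, and a prime dividing $N$ has type (Ns).} By Proposition \ref{Pairs}(i), $N=3^a5^b$. Suppose $5$ has type (Ns). As in Case 1, $\Gamma_\ell$ contains all pro-$\ell$ subgroups of $G_\ell$ for $\ell=3,5$. Then $b=1$, either because $\gl_5$ is transitive or, for the group of order $16$, by Lemma \ref{Inertia}. If $3$ has type (El), then $\Gamma_3$ is transitive. Otherwise $a=1$ and $N=15$. Both are impossible.

So $3$ has type (Ns), and $5$ has type (S4) by Proposition \ref{Pairs}(i). The orbits on $V(3^a)$ have density $1/2$, so $\delta(P)\geq1/6$. This contradicts Lemma \ref{Basic}.

\smallskip
\emph{Case 4: the previous cases fail.} Then type (S4) does not occur, so every prime dividing $N$ has type (Nn) or (El). Theorem \ref{CartanThm2} contradicts Lemma \ref{Basic}. \qed

\section{The CM Case}

Let $p\in\{43,67,163\}$, and let $\pi\colon X_1(p)\to X_0(p)$ be the natural map. It is the quotient by the group $\Delta=\F_p^\times/\{\pm1\}$ of diamond operators, which acts over $\Q$. Let $y\in X_0(p)(\Q)$ be the CM point of discriminant $-p$. The map $\pi$ is unramified above $y$, and $x=\pi^*y$ is a single closed point of odd degree $(p-1)/2$; see \cite[Table 1]{BGRW}. Together with Theorem \ref{BGRWthm}, the next result proves Theorem \ref{MainThm}(i). The analogous non-CM point of degree $18$ on $X_1(37)$ was shown to be isolated by Derickx and van Hoeij in the appendix to \cite{BHK}.

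\begin{thm}
For $p\in\{43,67,163\}$, the point $x\in X_1(p)$ is isolated.
\end{thm}

\begin{proof}
The curve $X_0(p)$ has genus $3$, $5$, or $13$, and it is not hyperelliptic \cite{Ogg}.

Suppose $\dim L(x)\geq2$. The $\Delta$-invariant part of $L(x)$ is $L(y)$, which consists of constants. So $L(x)\otimes\C$ contains an eigenfunction $f$ for a nontrivial character $\chi$ of $\Delta$. Since $L(x)$ is a rational representation, it also contains an eigenfunction $f'$ for $\chi^{-1}$. The group $\Delta$ permutes the geometric points of $x$ transitively, so both functions have polar divisor $x$. The product $ff'$ descends to a function on $X_0(p)$ with polar divisor $2y$. This is impossible, so $x$ is $\PP^1$-isolated.

Now suppose every class in $[x]+A$ is effective, where $A\subset J_1(p)$ has positive rank. We may assume $A$ is simple over $\Q$. Derickx and Stoll \cite[\S5]{DS} list the primes below $200000$ at which a weight $2$ newform with nontrivial character has vanishing central $L$-value. Our three primes are not among them. By Kato's theorem \cite{Kato}, $(d-1)J_1(p)$ therefore has rank zero for each $d\in\Delta$. It follows that $\Delta$ acts trivially on $A$.

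By semicontinuity, for $z$ in a Zariski open neighborhood of $0$ in $A$, the class $[x]+z$ contains a unique effective divisor $D_z$, and $D_z$ varies algebraically with $z$. Uniqueness makes $D_z$ invariant under $\Delta$. After shrinking the neighborhood, $D_z$ avoids the ramification points of $\pi$. Since it has degree $\#\Delta$, it equals $\pi^*y_z$ for a point $y_z\in X_0(p)$. Thus $z\mapsto y_z$ is a nonconstant rational map from an abelian variety to a curve of genus at least $2$. No such map exists, so $x$ is AV-isolated.
\end{proof}

\end{document}
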